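\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ben}{\begin{enumerate}}
\newcommand{\een}{\end{enumerate}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\wG}{\widehat G}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[]{Automorphizable actions and the converse of de Vries' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

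\begin{abstract}
We determine the topological groups $G$ for which every Tychonoff $G$-space is automorphizable. They coincide with the $V$-groups, that is, the groups for which every Tychonoff $G$-space has a $G$-compactification. They are exactly the groups which carry a \emph{Haar functional}, a possibly nonlinear substitute for the Haar integral.

De Vries proved that locally compact groups are $V$-groups. We prove the converse for all complete groups and for all $\sigma$-compact groups. In particular, $\Q$ is not a $V$-group. Every $V$-group is locally precompact. In general, however, the converse fails: pseudocompact groups and nonmeasurable subgroups of $\R$ are $V$-groups. This answers questions left open by the work of Megrelishvili and Scarr.

We also show that an automorphizable action need not be linearizable, and that Pestov's test of epimorphisms cannot be restricted to abelian $G$-groups.
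\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Automorphizable actions}
A topological group on which $G$ acts continuously by automorphisms is called a \emph{$G$-group}. A $G$-space is \emph{automorphizable} \cite{Me-F} if it embeds equivariantly into a $G$-group. It is \emph{linearizable} if this $G$-group can be chosen to be a locally convex space with a linear action.

Megrelishvili and Shlossberg \cite[Section 7]{MS} proved that every continuous $\pi$-uniform action on a non-archimedean uniform space is automorphizable, even in a Boolean group. They deduced that epimorphisms of non-archimedean groups have dense range. In their theorem the acting group is arbitrary and the space is special. Here we take the opposite point of view and ask for which groups $G$ \emph{every} Tychonoff $G$-space is automorphizable.

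\subsection{De Vries' compactification problem}
A $G$-space is \emph{$G$-compactifiable} if it embeds equivariantly into a compact $G$-space. Always,
$$\text{linearizable}\ \Rightarrow\ \text{automorphizable}\ \Rightarrow\ G\text{-compactifiable}.$$
Following \cite{MSc}, we call $G$ a \emph{$V$-group} if all Tychonoff $G$-spaces are $G$-compactifiable.

De Vries asked in 1975 whether every topological group has this property \cite{dV75}, and proved it for locally compact groups \cite{dV78}. The first counterexample is due to Megrelishvili \cite{Me88}. Later Pestov \cite{Pe17} constructed a nontrivial Tychonoff $G$-space which has no nonconstant $G$-map into a compact $G$-space. The closest predecessor of our work is the theorem of Megrelishvili and Scarr \cite{MSc}: an $\aleph_0$-bounded $V$-group is locally precompact. For actions of locally pseudocompact groups on special classes of spaces see Antonyan and Sanchis \cite{AS}.

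To the best of our knowledge, the following questions have remained open (see \cite{MSc} and the survey \cite{Me07}).
\ben
\item[(A)] Is every $V$-group locally precompact?
\item[(B)] Is every locally precompact group a $V$-group? What about $\Q$?
\item[(C)] Is every $V$-group locally compact?
\een

\subsection{Haar functionals}
We give a necessary and sufficient condition for an arbitrary topological group to be a $V$-group, and use it to answer all three questions. A \emph{Haar functional} on $G$ is a bounded real function on $C(G,[0,1])$ which separates the constants $0$ and $1$, respects continuous convergence, and changes uniformly little under small left translations (Definition \ref{d:haar}). The model is $\ph\mapsto\int\chi\ph\,d\mu$, where $\mu$ is a Haar measure and $\chi$ is a bump function. Linearity is not required.

Our main result, Theorem \ref{t:main}, says that \emph{$G$ is a $V$-group if and only if every Tychonoff $G$-space is automorphizable, if and only if $G$ carries a Haar functional}. It has the following consequences.
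\ben
\item[(A)] Every $V$-group is locally precompact. Hence \emph{a complete group is a $V$-group if and only if it is locally compact} (Corollary \ref{c:conv}).
\item[(B)] A $\sigma$-compact group is a $V$-group if and only if it is locally compact. In particular, no countable nondiscrete group is a $V$-group (Corollary \ref{c:conv}).
\item[(C)] A locally precompact group which is thick for the Haar measure of its completion is a $V$-group. So there are many $V$-groups which are not locally compact (Theorem \ref{t:thick} and Example \ref{e:thick}).
\een
Under the Continuum Hypothesis there is even a $V$-group which is Haar null in its completion (Example \ref{e:CH}). Thus the criterion cannot be replaced, in ZFC, by thickness for the Haar measure.

\subsection{Epimorphisms and abelian $G$-groups}
Uspenskij \cite{Us} showed that epimorphisms of Hausdorff groups need not have dense range. By Pestov's test \cite{Pe97}, the inclusion of a closed subgroup $H$ in $G$ is an epimorphism exactly when every continuous $G$-map from $G/H$ to a $G$-group is constant. For non-archimedean $G$ it suffices to test with Boolean $G$-groups \cite{MS}. In Section \ref{s:ab} we show that abelian $G$-groups do not suffice in general. The example is the two-sided action of the unitary group $U(\ell^2)$ on itself. It is automorphizable but not linearizable, although the two properties are equivalent when imposed on all $G$-spaces at once.

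\subsection{Preliminaries and notations}
Topological groups are Hausdorff, spaces are Tychonoff, and actions are jointly continuous. We write $N_e(G)$ for the set of neighborhoods of the identity $e$, and $\wG$ for the completion of $G$ in its two-sided uniformity. The group $G$ is \emph{complete} if $G=\wG$, and \emph{locally precompact} if $\wG$ is locally compact.

For a function $\ph$ on a group we put $(g\ph)(h)=\ph(g^{-1}h)$ and $\coz\ph=\{h:\ph(h)\ne0\}$. Real numbers are identified with constant functions.

\section{Some facts about $G$-compactifications and Haar functionals}

A bounded continuous function $\Phi$ on a $G$-space $X$ is \emph{RUC} if for every $\eps>0$ there is $U\in N_e(G)$ such that $|\Phi(ux)-\Phi(x)|<\eps$ for all $u\in U$ and $x\in X$.

\begin{fact}\label{f:basic}
\ben
\item \cite{dV77} A $G$-space is $G$-compactifiable if and only if its RUC functions separate points from closed sets.
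\item \cite{dV77} Coset spaces of topological groups are equivariantly compactifiable. In particular, every $G$-group $Y$ is $G$-compactifiable, being the coset space $(Y\rtimes G)/G$.
\item \emph{(Weil; see \cite[Section 3.7]{AT})} If some $U\in N_e(G)$ can be covered by finitely many left translates of each $W\in N_e(G)$, then $G$ is locally precompact.
\een
\end{fact}

A net $(\ph_i)$ of continuous real functions on $G$ \emph{converges continuously} to a continuous function $\ph$ if for all $g\in G$ and $\eps>0$ there are a neighborhood $O$ of $g$ and an index $i_0$ such that $|\ph_i-\ph|<\eps$ on $O$ for all $i\ge i_0$. Continuous convergence along a filter is defined in the same way.

\begin{defi}\label{d:haar}
A \emph{Haar functional} on a topological group $G$ is a bounded function $I:C(G,[0,1])\to\R$ such that:
\ben
\item[(H1)] $I(0)\neq I(1)$;
\item[(H2)] $I(\ph_i)\to I(\ph)$ whenever the net $(\ph_i)$ converges continuously to $\ph$;
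\item[(H3)] for every $\eps>0$ there is $U\in N_e(G)$ such that $|I(u\ph)-I(\ph)|<\eps$ for all $u\in U$ and all $\ph\in C(G,[0,1])$.
\een
\end{defi}

\begin{lemma}\label{l:cut}
Let $I$ be a Haar functional on $G$, $\mathcal O$ an open cover of $G$, $\ph\in C(G,[0,1])$ and $\eps>0$. Then there is $\ph'\in C(G,[0,1])$ such that $\ph'\le\ph$, $|I(\ph')-I(\ph)|<\eps$, and finitely many members of $\mathcal O$ cover $\coz\ph'$.
\end{lemma}
\begin{proof}
For $g\in G$ choose $\chi_g\in C(G,[0,1])$ which equals $1$ near $g$ and vanishes outside some member of $\mathcal O$. The functions $\ph\cdot\max_{g\in F}\chi_g$, indexed by the finite sets $F\subset G$, converge continuously to $\ph$. Apply (H2).
\end{proof}

\section{A test space}\label{s:test}

To every topological group $G$ we assign a $G$-space $X_G$ whose compactification would produce a Haar functional. Most of its orbits are free and open, and carry a prescribed function on $G$. Limit orbits are attached in all possible ways which make these functions converge. Finally we add one fixed point at infinity. This last step is a variant of the Tychonoff corkscrew; related devices appear in \cite{Me88,MSc}.

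\subsection{The construction}
Let $\mathcal P$ be the set of all continuous functions $\ph:G\to[0,\infty)$ with $\sup\ph\le\inf\ph+1<\infty$. Put $J=\mathcal P\times\{0,1\}$, and denote the first coordinate of $j\in J$ by $\ph_j$.

\begin{defi}
A \emph{test} is a triple $t=(\gamma,\F,\psi)$, where $\gamma:J\to G$ is a map, $\F$ is a proper filter on $J$, $\psi\in\mathcal P$, and the functions $\gamma(j)\ph_j$ converge continuously to $\psi$ along $\F$.
\end{defi}

The tests form an infinite set. Fix a regular cardinal $\kappa$ larger than its cardinality. Let $\Sigma$ be the set of all sequences of tests of length less than $\kappa$. Let $L$ be the set of all pairs $\ell=(b,t)$, where $b$ is a sequence of tests of length $\kappa$ and $b(\alpha)=t$ for cofinally many $\alpha<\kappa$. Put
$$X_0=(G\times J\times\Sigma)\ \sqcup\ (G\times L).$$
The group $G$ acts on this set by left multiplication in the first coordinate.

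Let $\ell=(b,t)\in L$, with $t=(\gamma,\F,\psi)$. Define
$$D_\ell=\{(j,b|\alpha):\ j\in J,\ \alpha<\kappa,\ b(\alpha)=t\},\qquad Y_\ell=D_\ell\cup\{\ell\}.$$
We make the points of $D_\ell$ isolated in $Y_\ell$, and take the sets
$$\{\ell\}\cup\{(j,b|\alpha)\in D_\ell:\ j\in F,\ \alpha\ge\beta\}\qquad(F\in\F,\ \beta<\kappa)$$
as basic neighborhoods of $\ell$. Then $Y_\ell$ is Hausdorff and zero-dimensional. Give $G\times Y_\ell$ the product topology, with $G$ acting on the first factor. There is an equivariant injection
$$c_\ell:G\times Y_\ell\to X_0,\qquad c_\ell(g,(j,\sigma))=(g\gamma(j),j,\sigma),\quad c_\ell(g,\ell)=(g,\ell).$$
Finally, define $f:X_0\to[0,\infty)$ by
$$f(g,j,\sigma)=\ph_j(g^{-1}),\qquad f(g,\ell)=\psi(g^{-1}),$$
where $\psi$ is the third entry of the test in $\ell$.

\begin{lemma}\label{l:X0}
There is a topology on $X_0$ in which every $c_\ell$ is a homeomorphism onto a clopen set. With it $X_0$ is a Tychonoff $G$-space, $f$ is continuous, and $|f(gx)-f(x)|\le1$ for all $g\in G$ and $x\in X_0$.
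\end{lemma}
\begin{proof}
Every $\sigma\in\Sigma$ can be prolonged by a constant sequence, so the images of the maps $c_\ell$ cover $X_0$.

Let $\ell=(b,t)$ and $\ell'=(b',t')$ be distinct. If $b=b'$, then $t\ne t'$ and $D_\ell\cap D_{\ell'}=\emptyset$. If $b\ne b'$, then the lengths of the sequences occurring in $D_\ell\cap D_{\ell'}$ are bounded below $\kappa$. In both cases $D=D_\ell\cap D_{\ell'}$ is clopen and discrete in $Y_\ell$ and in $Y_{\ell'}$. The transition map $c_{\ell'}^{-1}c_\ell$ has domain and range $G\times D$, and it is a right translation on each copy of $G$. So it is a homeomorphism between clopen sets.

Hence the spaces $G\times Y_\ell$ glue to a topology as required. Now $X_0$ is covered by clopen invariant subspaces which are Tychonoff $G$-spaces, so it is itself a Tychonoff $G$-space.

We have $f(c_\ell(g,(j,\sigma)))=(\gamma(j)\ph_j)(g^{-1})$. Thus $f\circ c_\ell$ is continuous, by the definition of a test. The last assertion follows from the definition of $\mathcal P$.
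\end{proof}

Let $X_G=X_0\cup\{\infty\}$, where $\infty$ is a fixed point, $X_0$ is open, and the sets $\{\infty\}\cup\{f>n\}$, $n\in\N$, form a local base at $\infty$.

\begin{lemma}
$X_G$ is a Tychonoff $G$-space.
\end{lemma}
\begin{proof}
The function $f$ extends to a continuous map $X_G\to[0,\infty]$. This gives complete regularity at $\infty$. A continuous function on $X_0$ which vanishes on some set $\{f>n\}$ extends continuously by zero. This gives complete regularity at the other points. The action is continuous at the points $(g,\infty)$, because $G\cdot\{f>n+1\}\subset\{f>n\}$.
\end{proof}

\subsection{Extracting a functional}

\begin{thm}\label{t:test}
If $X_G$ is $G$-compactifiable, then $G$ carries a Haar functional.
\end{thm}
\begin{proof}
By Fact \ref{f:basic}.1 there is an RUC function $\Phi$ on $X_G$ with $\Phi(\infty)=1$ which vanishes on the closed set $\{f=0\}$. Call $\sigma\in\Sigma$ \emph{good} if for every test $(\gamma,\F,\psi)$ the function
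\begin{equation}\label{eq:good}
j\mapsto\Phi(\gamma(j),j,\sigma)
\end{equation}
has a limit along $\F$.

\smallskip
\noindent\textbf{Claim 1:} Some $\sigma\in\Sigma$ is good.

Suppose not. For every $\sigma$ choose a test $t_\sigma$ and an integer $k_\sigma\ge1$ such that the oscillation of the corresponding function \eqref{eq:good} exceeds $1/k_\sigma$ on every member of the filter of $t_\sigma$. Define a sequence $b$ of length $\kappa$ recursively by $b(\alpha)=t_{b|\alpha}$. By the choice of $\kappa$, there are a test $t=(\gamma,\F,\psi)$ and an integer $k$ such that
\begin{equation}\label{eq:cof}
(t_{b|\alpha},k_{b|\alpha})=(t,k)
\end{equation}
for cofinally many $\alpha$. Then $\ell=(b,t)$ belongs to $L$.

The function $\Phi\circ c_\ell$ is continuous at $(e,\ell)$. So there are $F\in\F$ and $\beta<\kappa$ such that
$$|\Phi(\gamma(j),j,b|\alpha)-\Phi(e,\ell)|<\frac1{2k}$$
whenever $j\in F$, $\alpha\ge\beta$ and $b(\alpha)=t$. For an ordinal $\alpha\ge\beta$ satisfying \eqref{eq:cof}, this contradicts the choice of $t_{b|\alpha}$ and $k_{b|\alpha}$.

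\smallskip
Fix a good $\sigma$, and put $I_0(\ph)=\Phi(e,(\ph,1),\sigma)$ for $\ph\in\mathcal P$.

\smallskip
\noindent\textbf{Claim 2:} If a net $(\ph_i)$ in $\mathcal P$ converges continuously to $\psi\in\mathcal P$, then $I_0(\ph_i)\to I_0(\psi)$.

Let $\gamma\equiv e$, and let $\F$ be generated by the sets $\{(\ph_i,1):i\ge i_0\}\cup\{(\psi,1)\}$. Then $(\gamma,\F,\psi)$ is a test, so \eqref{eq:good} has a limit along $\F$. Every member of $\F$ contains $(\psi,1)$, so this limit is $I_0(\psi)$.

\smallskip
\noindent\textbf{Claim 3:} $I_0(g\ph)=\Phi(g,(\ph,0),\sigma)$ for all $g\in G$ and $\ph\in\mathcal P$.

Let $\F$ be the principal filter of the two-element set $\{(\ph,0),(g\ph,1)\}$. Put $\gamma(\ph,0)=g$, and $\gamma=e$ elsewhere. Then $(\gamma,\F,g\ph)$ is a test. The existence of the limit of \eqref{eq:good} along $\F$ means that the two values in the claim coincide.

\smallskip
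By Claim 3, $I_0(u\ph)-I_0(\ph)=\Phi(ux)-\Phi(x)$, where $x=(e,(\ph,0),\sigma)$. As $\Phi$ is RUC, this difference tends to zero as $u\to e$, uniformly in $\ph$.

For a constant function $n\in\{0,1,2,\dots\}$ we have $f(e,(n,1),\sigma)=n$. Hence $I_0(0)=0$ and $I_0(n)\to\Phi(\infty)=1$. Choose $n$ with $I_0(n)\ne I_0(n+1)$. Then $I(\ph)=I_0(n+\ph)$ is a Haar functional.
\end{proof}

\section{Groups without Haar functionals}

In both proofs of this section we rescale a given Haar functional $I$ so that $|I(1)-I(0)|=1$. We also fix an open $U\in N_e(G)$ as in (H3) for $\eps=1/4$. The plan is to cut down the constant function $1$ by Lemma \ref{l:cut}, and then to push the result to $0$ by translations from $U$.

\begin{thm}\label{t:lp}
Every group which carries a Haar functional is locally precompact.
\end{thm}
\begin{proof}
Suppose not. By Fact \ref{f:basic}.3, there is $W\in N_e(G)$ such that no finitely many left translates of $W$ cover $U$.

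Choose an open symmetric $V_1\in N_e(G)$ with $V_1^2\subset W$. Lemma \ref{l:cut} gives a function $\ph_1$ and a finite set $F_1\subset G$ such that
$$|I(\ph_1)-I(1)|<1/4,\qquad\coz\ph_1\subset V_1F_1.$$
Next choose an open symmetric $V_2\in N_e(G)$ with $gV_2^3g^{-1}\subset V_1$ for all $g\in F_1$. The lemma gives $\ph_2\le\ph_1$ and a finite set $F_2\subset G$ such that
$$|I(\ph_2)-I(\ph_1)|<1/4,\qquad\coz\ph_2\subset F_2V_2.$$
The set $K=\coz\ph_2$ lies in both $F_2V_2$ and $V_1F_1$. Therefore
$$KV_2^2K^{-1}\subset F_2V_2^3F_1^{-1}V_1\subset F_2F_1^{-1}V_1^2\subset F_2F_1^{-1}W.$$

By the choice of $W$, we can pick recursively $u_n\in U$ with $u_n\notin u_mF_2F_1^{-1}W$ for all $m<n$. Then the sets $u_nKV_2$ are pairwise disjoint. So for each $g\in G$ the neighborhood $gV_2$ meets at most one of the sets $u_nK=\coz(u_n\ph_2)$. Consequently, $u_n\ph_2$ converges continuously to $0$, and $I(u_n\ph_2)\to I(0)$. But $|I(u_n\ph_2)-I(1)|<3/4$ for all $n$, a contradiction.
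\end{proof}

\begin{thm}\label{t:Fsigma}
Let $G$ carry a Haar functional. Then every $F_\sigma$-subset of $\wG$ which contains $G$ meets every coset $\theta G$, $\theta\in\wG$.
\end{thm}
\begin{proof}
Suppose that $G\subset\bigcup_{n\ge1}E_n$, where the sets $E_n$ are closed in $\wG$ and disjoint from $\theta G$. The coset $\theta G$ is dense in $\wG$. So after changing its representative we may assume that $\theta$ lies in the closure of $U$.

The closed sets $C_n=\theta^{-1}E_n$ are disjoint from $G$ and cover $\theta^{-1}G$. For each $n$, the open subsets of $G$ whose closures in $\wG$ miss $C_n$ form a cover of $G$. Applying Lemma \ref{l:cut} repeatedly, we get functions $1=\ph_0\ge\ph_1\ge\cdots$ such that $|I(\ph_n)-I(\ph_{n-1})|<2^{-n-2}$ and the closure of $\coz\ph_n$ in $\wG$ misses $C_n$.

Take a net $(u_i)$ in $U$ converging to $\theta$. We claim that the net $(u_i\ph_n)_{(i,n)}$ converges continuously to $0$. Let $g\in G$, and choose $m$ with $\theta^{-1}g\in C_m$. Some neighborhood $O$ of $\theta^{-1}g$ in $\wG$ misses $\coz\ph_n$ for all $n\ge m$. For all large $i$ and all $h$ in a fixed neighborhood of $g$ we have $u_i^{-1}h\in O$. Hence $(u_i\ph_n)(h)=0$ for these $i$ and $h$ and all $n\ge m$. This proves the claim.

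So $I(u_i\ph_n)\to I(0)$. But $|I(u_i\ph_n)-I(1)|<1/2$ for all $i$ and $n$, a contradiction.
\end{proof}

\section{The characterization of $V$-groups}

For locally compact groups, RUC functions can be obtained by convolution. The next lemma shows that a Haar functional can replace the integral.

\begin{lemma}\label{l:sep}
Let $G$ carry a Haar functional $I$, and let $X$ be a Tychonoff $G$-space. Then the RUC functions on $X$ separate points from closed sets.
\end{lemma}
\begin{proof}
By Theorem \ref{t:lp}, $\wG$ is locally compact. When $I$ is applied to a function on $\wG$, we mean its restriction to $G$.

Let $Z\subset X$ be closed and $x_0\notin Z$. Choose an open set $O\ni x_0$ and $W\in N_e(G)$ with $WO\cap Z=\emptyset$. Let $f:X\to[0,1]$ be continuous, equal to $1$ near $x_0$ and to $0$ outside $O$. After shrinking $W$ we have
\begin{equation}\label{eq:f}
f(w^{-1}x_0)=1,\qquad f(w^{-1}z)=0\qquad(w\in W,\ z\in Z).
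\end{equation}
Choose a compact $V\in N_e(\wG)$ with $V^2\cap G\subset W$.

For $g\in G$ take a continuous function $\chi_g:\wG\to[0,1]$ which equals $1$ near $g$ and vanishes outside $Vg$. Put $\chi_F=\max_{g\in F}\chi_g$ for finite $F\subset G$, with $\chi_\emptyset=0$. By (H1) and (H2), $I(\chi_F)\ne I(0)$ for some $F$. Adding the elements of this set one at a time, we find a finite set $F'$ and $a\in G$ with $I(\chi_{F'\cup\{a\}})\ne I(\chi_{F'})$. Put $p=\chi_{F'}$ and $q=\chi_{F'\cup\{a\}}-p$. These are nonnegative compactly supported continuous functions on $\wG$, and
$$p+q\le1,\qquad\coz q\subset Va,\qquad I(p+q)\ne I(p).$$

For $x\in X$ define $\ph_x\in C(G,[0,1])$ by $\ph_x(h)=f(ah^{-1}x)$. Then $\ph_{gx}=g\ph_x$. If $x_i\to x$, then $\ph_{x_i}$ converges continuously to $\ph_x$, because the action is jointly continuous. By \eqref{eq:f}, on $V^2a\cap G$ we have $\ph_{x_0}=1$ and $\ph_z=0$ for all $z\in Z$. Define a bounded function on $\wG\times X$ by
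$$\Psi(\theta,x)=\bigl|\,I\bigl(\theta p+(\theta q)\cdot\ph_x\bigr)-I(\theta p)\,\bigr|.$$
It has the following properties.
\ben
\item $\Psi$ is continuous. Indeed, $\theta p$ and $\theta q$ depend continuously on $\theta$ in the supremum norm, so (H2) applies.
\item $\Psi(e,x_0)=|I(p+q)-I(p)|>0$.
\item $\Psi(\theta,z)=0$ for $\theta\in V$ and $z\in Z$, since $\coz(\theta q)\subset V^2a$.
\item $\Psi(u\theta,ux)-\Psi(\theta,x)\to0$ as $u\to e$ in $G$, uniformly in $(\theta,x)$. Indeed, passing from $(\theta,x)$ to $(u\theta,ux)$ translates both arguments of $I$ by $u$, so (H3) applies.
\een

Take a continuous $\chi:\wG\to[0,1]$ with $\chi(e)=1$ which vanishes outside $V$, and put
$$\Phi(x)=\max_{\theta\in\wG}\chi(\theta)\Psi(\theta,x).$$
By (1) and the compactness of $V$, the function $\Phi$ is continuous. By (2) and (3), it is positive at $x_0$ and zero on $Z$. Finally,
$$\Phi(ux)=\max_\theta\chi(u\theta)\Psi(u\theta,ux).$$
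So $\Phi$ is RUC, by (4) and the uniform continuity of $\chi$.
\end{proof}

\begin{thm}\label{t:main}
For every topological group $G$ the following are equivalent:
\ben
\item Every Tychonoff $G$-space is linearizable.
\item Every Tychonoff $G$-space is automorphizable.
\item Every Tychonoff $G$-space is $G$-compactifiable, that is, $G$ is a $V$-group.
\item The space $X_G$ is $G$-compactifiable.
\item $G$ carries a Haar functional.
\een
\end{thm}
\begin{proof}
The implications (1) $\Rightarrow$ (2) and (3) $\Rightarrow$ (4) are trivial. The implication (2) $\Rightarrow$ (3) follows from Fact \ref{f:basic}.2, and (4) $\Rightarrow$ (5) is Theorem \ref{t:test}.

(5) $\Rightarrow$ (1): The group $\wG$ is locally compact by Theorem \ref{t:lp}. So it acts continuously by left translations on the locally convex space $C(\wG)$ with the compact-open topology.

Let $X$ be a Tychonoff $G$-space and $\Phi$ an RUC function on $X$. The functions $\Phi_x(g)=\Phi(g^{-1}x)$, $x\in X$, are uniformly equicontinuous for the left uniformity of $G$. Hence they extend to an equicontinuous family in $C(\wG)$. On such a family the compact-open topology agrees with pointwise convergence on the dense set $G$. Therefore $x\mapsto\Phi_x$ is a continuous $G$-map $X\to C(\wG)$.

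The diagonal product of these maps, over all RUC functions $\Phi$, is a $G$-map into a power of $C(\wG)$. Since $\Phi_x(e)=\Phi(x)$, it is an embedding by Lemma \ref{l:sep}.
\end{proof}

\begin{corol}\label{c:conv}
\ben
\item Every $V$-group is locally precompact.
\item Let $G$ be complete, or $\sigma$-compact, or more generally an $F_\sigma$-subset of $\wG$. Then $G$ is a $V$-group if and only if it is locally compact.
\item No countable nondiscrete group is a $V$-group. In particular, $\Q$ and the integers with the $p$-adic topology have actions on Tychonoff spaces which are neither $G$-compactifiable nor automorphizable.
\een
\end{corol}
\begin{proof}
(1) Combine Theorems \ref{t:main} and \ref{t:lp}.

(2) Locally compact groups are $V$-groups by \cite{dV78}. Conversely, let $G$ be a $V$-group which is an $F_\sigma$-subset of $\wG$. By Theorems \ref{t:main} and \ref{t:Fsigma}, $G$ meets each of its cosets in $\wG$. So $G=\wG$, and this group is locally compact by (1).

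(3) A countable locally compact group is discrete.
\end{proof}

\section{$V$-groups which are not locally compact}

Let $\wG$ be locally compact. By an \emph{invariant submeasure} on $\wG$ we mean a monotone, subadditive, left invariant function $\nu$ from the Borel sets to $[0,\infty]$, with $\nu(\emptyset)=0$, which is finite on all compact sets and positive on some compact set.

We say that $G$ is \emph{$\nu$-thick} if every compact subset of $\wG\setminus G$ has open neighborhoods of arbitrarily small submeasure. When $\nu$ is the left Haar measure, this just means that all compact subsets of $\wG\setminus G$ are null.

\begin{thm}\label{t:thick}
Let $G$ be locally precompact and $\nu$-thick for some invariant submeasure $\nu$ on $\wG$. Then $G$ is a $V$-group.
\end{thm}
\begin{proof}
For a Borel function $h:\wG\to[0,1]$ which vanishes outside a compact set, put $S(h)=\int_0^1\nu\{h>t\}\,dt$. This quantity is invariant under left translations. Suppose that $h$ and $h'$ vanish outside a compact set $Q$, and that $|h-h'|\le\eps$ outside a Borel set $N$. Then $\{h>t+\eps\}\subset\{h'>t\}\cup N$, and symmetrically. Hence
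\begin{equation}\label{eq:S}
|S(h)-S(h')|\le\eps\,\nu(Q)+\nu(N).
\end{equation}

Fix a compactly supported continuous function $\chi:\wG\to[0,1]$ which equals $1$ on a compact set of positive submeasure. For $\ph\in C(G,[0,1])$ let
$$\ph^*(\theta)=\limsup_{G\ni g\to\theta}\ph(g)\quad(\theta\in\wG),\qquad I(\ph)=S(\chi\cdot\ph^*).$$
The function $\ph^*$ is upper semicontinuous, hence Borel. Clearly $I$ is bounded and $I(0)=0<I(1)$. Since $I(u\ph)=S((u^{-1}\chi)\cdot\ph^*)$, condition (H3) follows from \eqref{eq:S} and the uniform continuity of $\chi$.

To check (H2), let $\ph_i$ converge continuously to $\ph$, and let $\eps>0$. Call an open set $O\subset\wG$ \emph{admissible} if $|\ph_i-\ph|<\eps$ on $O\cap G$ for all large $i$. For these $i$ we then have $|\ph_i^*-\ph^*|\le\eps$ on $O$.

The admissible sets cover $G$. So the part of $\supp\chi$ which they do not cover is a compact subset of $\wG\setminus G$. Choose an open neighborhood $N$ of it with $\nu(N)<\eps$. Finitely many admissible sets cover the compact set $\supp\chi\setminus N$. By \eqref{eq:S},
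$$|I(\ph_i)-I(\ph)|\le\eps\,\nu(\supp\chi)+\eps$$
for all large $i$. Thus $I$ is a Haar functional, and Theorem \ref{t:main} applies.
\end{proof}

\begin{example}\label{e:thick}
The following groups are thick for the Haar measure, hence are $V$-groups.
\ben
\item \emph{Pseudocompact groups.} For such a group, $\wG$ is compact and $G$ meets every nonempty $G_\delta$-subset of $\wG$ \cite{CR}. By the completion regularity of the Haar measure \cite[\S64]{Ha}, every compact set of positive measure contains a nonempty $G_\delta$-set. For instance, the elements with countable support in $\Z_2^{\omega_1}$ form a non-archimedean $V$-group which is not locally compact.
\item \emph{Nonmeasurable subgroups of $\R$}, such as the kernel of a nonzero $\Q$-linear map $\R\to\Q$. Such a subgroup $G$ is dense. If a compact set $C$ of positive measure were disjoint from $G$, then $G+C$ would be disjoint from $G$ too. But $G+C$ is conull by the Lebesgue density theorem, so $G$ would be null.
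\een
\end{example}

The next example uses a submeasure in the spirit of Herer and Christensen \cite{HC}.

\begin{example}\label{e:CH}
\emph{Under the Continuum Hypothesis, the Cantor group has a dense Haar null subgroup which is a $V$-group.}

For $n\ge1$ let $A_n$ be the product of $2^n$ copies of a Boolean group of order $4^n$. Let $S_n\subset A_n$ consist of the vectors with at least one zero coordinate. Then $|S_n|\le2^{-n}|A_n|$. Any $2^n$ translates of $S_n$ have a common point: use the $i$-th coordinate to get into the $i$-th translate.

In $K=\prod_nA_n$, assign the cost $2^{-n}$ to each clopen set
$$B(n,a)=\{x\in K:\ x_n\notin a+S_n\}\qquad(a\in A_n).$$
Let $\nu(E)$ be the infimum of the total costs of countable covers of $E$ by such sets. Then $\nu$ is finite, invariant, countably subadditive and outer regular. A family of total cost less than $1$ has fewer than $2^n$ members of each level $n$, so it cannot cover $K$. Hence $\nu(K)\ge1$.

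Let $Z$ be the set of all $x\in K$ such that $x_n\in S_n$ for only finitely many $n$. Then $\nu(Z)=0$, because $Z\subset\bigcup_{n\ge m}B(n,0)$ for every $m$. On the other hand, $Z$ is Haar conull by the Borel--Cantelli lemma. Also $0\notin Z$.

Enumerate the compact sets of positive submeasure as $P_\alpha$, $\alpha<\omega_1$. Choose recursively $x_\alpha\in P_\alpha\setminus(Z+G_\alpha)$, where $G_\alpha$ is the countable subgroup generated by the earlier points. This is possible since $\nu(Z+G_\alpha)=0$. The group $G$ generated by all the points $x_\alpha$ misses $Z$, so it is Haar null. It meets every $P_\alpha$, and in particular every nonempty clopen set. So $G$ is dense and $\nu$-thick, and Theorem \ref{t:thick} applies.
\end{example}

Corollary \ref{c:conv} excludes nonclosed $F_\sigma$-subgroups of locally compact groups. We do not know what happens higher in the Borel hierarchy.

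\begin{quest}
Can a nonclosed Borel subgroup of a compact metrizable group be a $V$-group?
\end{quest}

\section{Automorphizable actions and abelian $G$-groups}\label{s:ab}

Let $\U=U(\ell^2)$ with the strong operator topology, let $G=\U\times\U$, and let $\Delta$ be the diagonal subgroup of $G$. The proof below splits a telescoping sum into a few small parts, an idea which goes back to \cite{Us,Me-F}. The chain of operators is driven by the phase invariant of a triple of unit vectors considered by Bargmann \cite{Ba}.

\begin{thm}\label{t:unitary}
In an abelian $G$-group $A$, every element fixed by $\Delta$ is fixed by $G$.
\end{thm}
\begin{proof}
Let $a\in A$ be fixed by $\Delta$, and write $[z]=(z,e)a$ for $z\in\U$. The map $z\mapsto[z]$ is continuous, and $(u,v)[z]=[uzv^{-1}]$.

Fix a unit vector $x_0\in\ell^2$. For $|\mu|=1$ let $t_\mu\in\U$ multiply $x_0$ by $\mu$ and fix $x_0^\perp$ pointwise. As $x_0$ and $\mu$ vary, these operators generate a dense subgroup of $\U$. Since $G=(\U\times\{e\})\Delta$, it suffices to show that $[t_\lambda]=[e]$ for every $\lambda$.

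Choose an orthonormal sequence $(y_m)$ in $x_0^\perp$. Let $\iota_m:U(2)\to\U$ be the embedding which acts on the plane with basis $x_0,y_m$ and fixes its orthogonal complement. Denote the first basis vector of $\mathbb C^2$ by $\xi$. Since $y_m\to0$ weakly,
\begin{equation}\label{eq:lim}
k\in U(2),\ \ k\xi=\mu\xi\quad\Longrightarrow\quad\iota_m(k)\to t_\mu\ \text{ as }m\to\infty.
\end{equation}

Let $W$ be a symmetric neighborhood of $0$ in $A$. By joint continuity, there are $O\in N_e(G)$ and a neighborhood $W'$ of $0$ such that
$$O(c+W')\subset c+W\qquad\text{for }c\in\{0,[e],[t_\lambda]\}.$$
Put $\zeta=\exp(2\pi i/3)$. For small $s>0$ and $j\in\Z$ define
$$v_j=\begin{pmatrix}\cos s&-\zeta^{-j}\sin s\\ \zeta^j\sin s&\cos s\end{pmatrix},\qquad u_j=\overline{v_j},\qquad\eta_j=v_j\xi,$$
where the bar denotes entrywise conjugation. These depend only on $j$ modulo $3$. The inner product
$$d=\langle\eta_{j+1},\eta_j\rangle=\cos^2s+\zeta\sin^2s$$
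does not depend on $j$. The argument of $\omega=d/\bar d$ is positive, continuous in $s$, and tends to $0$ with $s$. So we can choose $s$ and $n\ge1$ such that $\omega^n=\lambda$ and $(\iota_m(u_j),\iota_m(v_j))\in O$ for all $j$ and $m$.

We have $\langle\omega^{j+1}\bar\eta_{j+1},\omega^j\bar\eta_j\rangle=\omega\bar d=d$. Hence there are $r_j\in U(2)$ with
$$r_j\eta_j=\omega^j\bar\eta_j,\qquad r_j\eta_{j+1}=\omega^{j+1}\bar\eta_{j+1}.$$
Thus both $u_j^{-1}r_jv_j$ and $u_j^{-1}r_{j-1}v_j$ send $\xi$ to $\omega^j\xi$. By \eqref{eq:lim}, for large $m$ each of the three sums
$$\sum_{\substack{1\le j\le n\\ j\equiv l\ (\mathrm{mod}\ 3)}}\Bigl([\iota_m(u_j^{-1}r_jv_j)]-[\iota_m(u_j^{-1}r_{j-1}v_j)]\Bigr)\qquad(l=0,1,2)$$
lies in $W'$. Apply $(\iota_m(u_l),\iota_m(v_l))\in O$ to the $l$-th sum, and add the three results. As $A$ is abelian, the total telescopes, and we obtain
$$[\iota_m(r_n)]-[\iota_m(r_0)]\in W+W+W.$$

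Again by \eqref{eq:lim}, for large $m$ we have
$$[\iota_m(u_0^{-1}r_0v_0)]\in[e]+W',\qquad[\iota_m(u_n^{-1}r_nv_n)]\in[t_\lambda]+W'.$$
Hence $[\iota_m(r_0)]\in[e]+W$ and $[\iota_m(r_n)]\in[t_\lambda]+W$. So $[t_\lambda]-[e]$ is a sum of five elements of $W$. Since $W$ is arbitrary, $[t_\lambda]=[e]$.
\end{proof}

\begin{corol}
\ben
\item The $G$-space $\U=G/\Delta$, with the action $(u,v)z=uzv^{-1}$, is automorphizable. Every $G$-map from it to an abelian $G$-group is constant. In particular, it is not linearizable.
\item The inclusion $\Delta\hookrightarrow G$ is not an epimorphism of Hausdorff groups, but no abelian $G$-group detects this in Pestov's test.
\item Every continuous homomorphism from $U(\ell^2)$ to the group of units of a Hausdorff topological ring is trivial.
\een
\end{corol}
\begin{proof}
(1) Let $\tau$ interchange the two factors of $G$, and let $G$ act on $G\rtimes\langle\tau\rangle$ by conjugation. Then $z\mapsto(z,z^{-1})\tau$ is a $G$-embedding. A $G$-map to an abelian $G$-group sends $e$ to a point fixed by $\Delta$, so it is constant by Theorem \ref{t:unitary}.

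(2) The two projections $G\to\U$ agree on $\Delta$. The rest follows from (1).

(3) Such a homomorphism $\pi$ makes the additive group of the ring a $G$-group, by $(u,v)x=\pi(u)x\pi(v^{-1})$. The element $1$ is fixed by $\Delta$, hence by $G$. This means that $\pi(u)=1$ for all $u$.
\end{proof}

\end{document}
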